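\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\St}{\mathit{St}}
\newcommand{\ssupp}{\mathit{SS}}
\newcommand{\Lh}{L_{\mathit{hol}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

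\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Gluing nilpotent sheaves over the alcove]{Gluing nilpotent sheaves over the alcove:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply-connected semisimple complex group, and $G_E$ the stack of semistable $G$-bundles on an elliptic curve $E$. Li and Nadler proved that sheaves with nilpotent singular support on $G_E$ are glued, by parabolic restriction, from character sheaves on reductive subgroups of the loop group. They proved the same for $G/G$, with Lie algebras in place of groups. We give a short proof of both theorems at once. Liouville's theorem shows that the charts form a finite open cover, and a conjugation-equivariant flow extends a nilpotent sheaf from a chart to the whole group. The coefficients may have any characteristic.
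\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $G$ be a simply-connected semisimple complex algebraic group. Fix $\tau$ in the upper half plane, and put $q=e^{2\pi i\tau}$ and $E=\C^*/q^\Z$. Denote by $G_E$ the stack of semistable $G$-bundles on $E$, and by $G/G$ the adjoint quotient.

Both stacks can be described by holomorphic loops. A loop $\C^*\to G$ glues the trivial bundle on $\C^*$ to a bundle on $E$, an observation of Looijenga (see \cite{BG}). A loop $\C^*\to\g$ defines a connection on $\C^*$, whose monodromy is a point of $G/G$. Li and Nadler \cite{LN} cut these descriptions down to finitely many finite-dimensional charts, and used the charts to compute the categories of sheaves with nilpotent singular support. Their theorem underlies the calculation of character sheaves in \cite{Li}, and motivates the study of the affine cocenter in \cite{LNY}. The purpose of this paper is to give a simpler proof of it.

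\subsection{Main results}
Let $T\subset G$ be a maximal torus, $C\subset\frt_\R=X_*(T)\otimes\R$ an alcove, and $\sF_C$ the poset of faces of $C$, with $J\le J'$ if $J\subset\overline{J'}$. A face $J$ determines a connected reductive subgroup $G_J$ of the loop group, whose roots are the affine roots vanishing on $J$. A pair $J\le J'$ determines a parabolic subgroup $P^J_{J'}\subset G_J$ with Levi factor $G_{J'}$.

The group $G_J$ acts on $\g_J$ by gauge transformations and on itself by $q$-twisted conjugation. We write $/'$ for quotients by these actions, and $\g_J^{se}$, $G_J^{se}$ for the open sets of elements with small eigenvalues. All of these are defined in Section~\ref{sec:lie}.

\begin{thm}\label{thm:cover}
The natural maps $\g_J^{se}/'G_J\to G/G$ and $G_J^{se}/'G_J\to G_E$ are open embeddings which respect the nilpotent cones. They induce isomorphisms of analytic stacks
$$\colim_{J\in\sF_C^{op}}\g_J^{se}/'G_J\xrightarrow{\ \sim\ }G/G,\qquad \colim_{J\in\sF_C^{op}}G_J^{se}/'G_J\xrightarrow{\ \sim\ }G_E.$$
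\end{thm}

Fix a commutative coefficient ring of finite global dimension, and denote by $\Sh_\N$ the $\infty$-category of complexes of sheaves with nilpotent singular support.

\begin{thm}\label{thm:main}
There are equivalences of $\infty$-categories
$$(1)\quad \Sh_\N(G/G)\simeq\lim_{J\in\sF_C}\Sh_\N(\g_J/G_J),\qquad\qquad (2)\quad \Sh_\N(G_E)\simeq\lim_{J\in\sF_C}\Sh_\N(G_J/G_J).$$
On the right, the actions are the ordinary adjoint actions. The arrows are the parabolic restrictions along the $P^J_{J'}$, and the higher coherences are their transitivity isomorphisms.
\end{thm}

\subsection{Relation to earlier work}
Both theorems are due to Li and Nadler \cite[\S1.2]{LN}. So are the charts, and so is the plan of covering, propagating and untwisting. We use none of their results. The proofs differ in three main places.

\begin{enumerate}
\item \emph{The charts.} In \cite[\S5]{LN}, one computes the automorphism groups of semisimple bundles, proves \'etaleness by shifted symplectic structures, compares with the coarse moduli space, and applies a descent theorem for \'etale diagrams. Here one application of Liouville's theorem finds all isomorphisms between all points of the charts (Proposition~\ref{prop:rigid}). The only descent needed is for a finite open cover.

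\item \emph{Propagation.} A nilpotent sheaf on a chart must be extended to all of $G_J$. In \cite[\S6]{LN}, this is reduced to Lie algebras by uniformizing $G_J/G_J$ in turn. That requires a second uniformization theorem, for arbitrary reductive groups, indexed by a $(2,1)$-category. Here we construct a flow on $G_J$ which does for the group what scaling does for the Lie algebra (Proposition~\ref{prop:propagate}).

\item \emph{Parabolic restriction.} It must preserve nilpotent singular support. In \cite[\S4]{LN}, this is derived from the Fourier and Radon transforms and from the characterization of character sheaves in \cite{MV}, in characteristic zero. (It is remarked there that this hypothesis can be removed afterwards.) Here it is a direct estimate (Proposition~\ref{prop:res}).
\end{enumerate}

Several ingredients are borrowed. For a compact group, the open cover indexed by the alcove is classical; see \cite{Mei}. That the complex charts are open embeddings is implicit in \cite{LN}, and the duality argument in Section~\ref{ss:cover} is the linear algebra behind their symplectic one. Proposition~\ref{prop:rigid} is a variant of the familiar fact that holomorphic maps between unitary flat bundles are flat. For automorphisms of semisimple bundles see \cite{BEG}, and for an algebraic approach to the charts see \cite{FGL}. The description of the nilpotent cone by Borel subgroups goes back to Ginzburg \cite{Gin}; see also \cite{NY}. The averaging in Proposition~\ref{prop:res} follows an idea of Mirkovi\'c and Vilonen \cite{MV}.

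Lemmas~\ref{lem:natural} and~\ref{lem:levi} have counterparts in \cite{LN}, as does the reduction of open conditions to the torus. The last step of Proposition~\ref{prop:propagate} is the usual contraction argument for conic sheaves \cite[\S3.7]{KS}. Untwisting through a contractible parameter space is also from \cite{LN}; our parameter is loop rotation, which is the same for every face.

\subsection{Outline of the argument in an example}
Let $G=SL_2$ and $\overline C=[0,1/2]$. A semistable bundle is an extension of line bundles given by $\lambda^{\pm1}\in\C^*/q^\Z$, and we can arrange that $|\lambda|=|q|^b$ with $b\in\overline C$. The three charts are the open loci $b<1/2$, $b>0$ and $0<b<1/2$ in $G_E$.

The first chart is $U/G$, where $U\subset G$ consists of the matrices whose eigenvalues satisfy $|q|^{1/2}<|\lambda|<|q|^{-1/2}$. To extend a sheaf from $U$ to $G$, we would like to flow along the vector field
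$$g\longmapsto-\frac{\log|\lambda|}{\lambda-\lambda^{-1}}\,(g-g^{-1})\in\g,$$
which shrinks $\log|\lambda|$. This field is singular where the trace is $\pm2$. But it can be cut off there, because those matrices already lie in $U$. The resulting flow commutes with conjugation, so it preserves every Borel subgroup, and this forces nilpotent sheaves to be constant along it. For general $G$, the cutoff is replaced by a partition of unity.

\section{Preliminaries on category theory}

Denote by $\Sh(Y)$ the unbounded derived $\infty$-category of sheaves on $Y$. It is defined on stacks by descent, so it takes colimits of stacks to limits.

\subsection{Finite open covers}

\begin{lem}\label{lem:descent}
Let $\sF$ be a finite poset in which any two elements have a join. Let $\cU_J$, $J\in\sF$, be open substacks covering a stack $\cX$, with $\cU_J\cap\cU_{J'}=\cU_{J\vee J'}$. Then $\cX\simeq\colim\cU_J$, and hence $\Sh(\cX)\simeq\lim\Sh(\cU_J)$.
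\end{lem}

\begin{proof}
Form the colimit in presheaves. Its fiber over a map $S\to\cX$ is the nerve of the poset of those $J$ for which the map factors through $\cU_J$. This poset is empty or has a largest element. So the colimit is the subpresheaf of maps that factor through some $\cU_J$, and its sheafification is $\cX$.
\end{proof}

\subsection{Systems of correspondences}
The six-functor formalism assigns to a correspondence $\xleftarrow{p}\cdot\xrightarrow{r}$, with $p$ representable, the functor $r_*p^!$. This assignment is a functor on the $\infty$-category of correspondences; see \cite[Ch.~7]{GR} and \cite{Sch}. It is needed already to define the right hand sides in Theorem~\ref{thm:main}.

By \cite[Theorem A]{HHLN}, a functor from a poset $\sF$ to correspondences amounts to the following data.

\begin{defn}
A \emph{system} $D$ on $\sF$ consists of stacks $D(J,J')$ for $J\le J'$, and functorial maps $D(J,J''')\to D(J',J'')$ for $J\le J'\le J''\le J'''$. Write $D(J)=D(J,J)$. We require that the maps $D(J,J'')\to D(J,J')$ be representable, and that
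$$D(J,J'')\xrightarrow{\ \sim\ }D(J,J')\times_{D(J')}D(J',J'').$$
Denote by $\Sh(D)$ the resulting diagram $J\mapsto\Sh(D(J))$. Its arrows are the functors $r_*p^!$ attached to $D(J)\xleftarrow{p}D(J,J')\xrightarrow{r}D(J')$.
\end{defn}

All of our systems are quotients of strictly commutative diagrams of manifolds with group actions.

\begin{lem}\label{lem:natural}
Let $f:D'\to D$ be a map of systems with representable components, such that
\begin{equation}\label{eq:cart}
D'(J,J')\xrightarrow{\ \sim\ }D(J,J')\times_{D(J')}D'(J')\qquad\text{for all }J\le J'.
\end{equation}
Then the functors $f^!$ form a natural transformation $\Sh(D)\to\Sh(D')$.
\end{lem}

\begin{proof}
To a pair $(J,i)\le(J',i')$ in $\sF\times\{0<1\}$, assign $D(J,J')$ if $i'=0$ and $D'(J,J')$ if $i'=1$. This is a system. Indeed, the only fiber product to check is $D'(J,J'')=D(J,J')\times_{D(J')}D'(J',J'')$, which follows from \eqref{eq:cart} and the fiber product for $D$. Now apply $\Sh$.
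\end{proof}

\section{Preliminaries on Lie theory}\label{sec:lie}

The facts about algebraic groups and alcoves recalled here can be found in \cite{St1,St2,Bou}.

\subsection{The additive and multiplicative cases}
We treat the two parts of each theorem together, using the following dictionary. Here $K$ is a linear algebraic group with Lie algebra $\frk$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 &\text{additive case}&\text{multiplicative case}\\ \hline
\cX&G/G&G_E\\
X_K&(\frk,+)&K\\
\eps:\frt\to X_T&\eps(v)=v&\eps(v)=\exp(2\pi i\tau v)\\
\rho:X_T\to\frt_\R&\rho(t)=\mathrm{Re}\,t&|\lambda(t)|=|q|^{\lambda(\rho(t))}\text{ for all characters }\lambda
\end{array}$$
In both cases $\rho$ is a homomorphism, and $\rho(\eps(a))=a$ for $a\in\frt_\R$. We write the group law of $X_K$ multiplicatively, and the adjoint action of $K$ as conjugation.

Let $K\supset T$ be connected reductive, with maximal torus $T$ and Weyl group $W_K$. Chevalley's theorem says that $\C[X_K]^K=\C[X_T]^{W_K}$. It gives a map $\chi:X_K\to X_T/W_K$, recording the class of the semisimple part. The closure of every orbit contains a semisimple element, so:
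\begin{equation}\label{eq:torus}
\text{an open $K$-stable subset of $X_K$ which contains $X_T$ is all of $X_K$.}
\end{equation}
For a $W_K$-stable subset $V\subset\frt_\R$, put
$$X_K(V):=\chi^{-1}\big(\rho^{-1}(V)/W_K\big).$$
This set is open if $V$ is open.

\subsection{Groups attached to faces}
An affine root is a function $\alpha=\alpha_0-n$ on $\frt_\R$, where $\alpha_0$ is a root and $n\in\Z$. Its root space is $\g_{\alpha_0}z^n$. Because $G$ is simply-connected, the following hold.
\begin{enumerate}
\item[(L1)] The closed alcove $\overline C$ is a fundamental domain for $X_*(T)\rtimes W_G$. Hence the elements $\exp(2\pi ia)$, $a\in\overline C$, are pairwise non-conjugate in $G$.
\item[(L2)] For $a\in\frt_\R$, the centralizer $H_a$ of $\exp(2\pi ia)$ is a connected reductive group. Its roots are the $\alpha_0$ with $\alpha_0(a)\in\Z$.
\end{enumerate}
Write $z=e^{2\pi iw}$ and $z^a=\exp(2\pi iwa)$. Then
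$$G_a:=\{z^ahz^{-a}:h\in H_a\}$$
is a group of single-valued loops, isomorphic to $H_a$ by evaluation at $z=1$. It is connected, and its Lie algebra is spanned by $\frt$ and the root spaces of the affine roots vanishing at $a$. So it depends only on the face $J$ containing $a$. We denote it by $G_J$, and put $X_J:=X_{G_J}$.

For $J\le J'$, let $P^J_{J'}\subset G_J$ be the parabolic subgroup containing $T$ whose roots are those that are nonnegative on $J'$. Its Levi factor is $G_{J'}$. For $J\le J'\le J''$, the group $P^J_{J''}$ is the preimage of $P^{J'}_{J''}$ under the projection $P^J_{J'}\to G_{J'}$. Hence
\begin{equation}\label{eq:D}
D(J,J'):=X_{P^J_{J'}}/P^J_{J'}
\end{equation}
is a system on $\sF_C$. By definition, $\Sh(D)$ is the diagram of parabolic restrictions with their transitivity isomorphisms.

\subsection{Twisted actions}
For $s\in\C$, put $q^s=e^{2\pi i\tau s}$. The holomorphic loop group $\Lh G$ acts on the space $\Lh X_G$ of holomorphic maps $\C^*\to X_G$ by
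$$\gamma\cdot_sx=\gamma x\gamma^{-1}+s\,z\frac{d\gamma}{dz}\gamma^{-1}\quad\text{(additive)},\qquad(\gamma\cdot_sx)(z)=\gamma(q^sz)\,x(z)\,\gamma(z)^{-1}\quad\text{(multiplicative)}.$$
For $s=0$ this is conjugation. For $s=1$ it is the \emph{twisted action}, which we write $\gamma\cdot x$.

If $a\in\overline J$, then $G_J\subset G_a$, so every $\gamma\in G_J$ satisfies $\gamma(z)=z^a\gamma(1)z^{-a}$. Substituting this gives
\begin{equation}\label{eq:untwist}
\gamma\cdot_s\big(\eps(sa)\,x\big)=\eps(sa)\,\big(\gamma x\gamma^{-1}\big)\qquad\text{for }\gamma\in G_J,\ x\in X_J,\ a\in\overline J.
\end{equation}
Thus translation by $\eps(a)$ identifies $X_J/G_J$ with $X_J/'G_J$. Two choices of $a$ differ by a central element of $\g_J$.

\subsection{Small eigenvalues}
The \emph{star} of $J$ is the open convex set
$$\St_J:=\{b\in\frt_\R:\alpha(b)>0\text{ for every affine root $\alpha$ which is positive on }J\}.$$
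If $b\in\St_J$, then $G_b\subset G_J$. If $J\le J'$, then $\St_{J'}\subset\St_J$. The intersection $\St_J\cap\overline C$ is the union of the faces $I\ge J$.

The star is stable under the group $W_J$ generated by reflections in the affine roots vanishing on $J$. Every $W_J$-orbit in $\St_J$ meets $\overline C$. Indeed, use $W_J$ to make nonnegative all the affine roots which vanish on $J$ and are positive on $C$. The other affine roots positive on $C$ are positive on $J$, hence on $\St_J$.

For $a\in\overline J$, the group $W_J$ fixes $a$, and its linear part is the Weyl group of $G_J$. So we may define
$$U_J:=\eps(a)\,X_{G_J}(\St_J-a)\subset X_J.$$
This open set is independent of $a$, and is stable under the twisted action of $G_J$. We have $U_{J'}\subset U_J$ for $J\le J'$. It is $\g_J^{se}$ in the additive case, and $G_J^{se}$ in the multiplicative case.

\begin{lem}\label{lem:levi}
Let $J\le J'$ and $P=P^J_{J'}$, and let $r:X_P\to X_{J'}$ be the projection. Then the inclusion induces an isomorphism $U_{J'}/'G_{J'}\simeq r^{-1}(U_{J'})/'P$.
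\end{lem}

\begin{proof}
Choose $a\in J$. By \eqref{eq:untwist}, we may use ordinary conjugation, and replace $U_{J'}$ by $U=X_{G_{J'}}(\St_{J'}-a)$. Let $N$ be the unipotent radical of $P$. It suffices to show that the map $N\times U\to r^{-1}(U)$, $(n,x)\mapsto nxn^{-1}$, is biholomorphic. The two sides are manifolds of the same dimension, so it is enough to show that it is bijective.

Let $x\in U$ have semisimple part conjugate to $t\in X_T$. A root $\alpha$ of $N$ vanishes at $a$ and is positive on $\St_{J'}$, so $\alpha_0(\rho(t))=\alpha(a+\rho(t))>0$. Hence no nonzero element of $\frn$ centralizes $x$, and the stabilizer of $x$ in $N$ is trivial. The $N$-orbit of $x$ is therefore open in the affine space $r^{-1}(x)$. It is also closed, as is every orbit of a unipotent group on an affine variety. So it equals $r^{-1}(x)$.
\end{proof}

\section{Preliminaries on singular support}

We use the theory of \cite{KS}. As in \cite{LN}, we apply it to unbounded complexes; see \cite{RS}. If $K$ acts on $Y$ and $\Lambda\subset T^*Y$ is closed, conic and $K$-stable, then $\Sh_\Lambda(Y/K)$ consists of the equivariant sheaves whose underlying sheaf $F$ has $\ssupp(F)\subset\Lambda$.

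\subsection{Two general lemmas}
For a submersion $\pi$, one has $\ssupp(\pi^*F)=\pi^*\ssupp(F)$. Moreover, a sheaf whose singular support annihilates the tangent spaces of the fibers is locally constant along the fibers \cite[Proposition 5.4.5]{KS}.

\begin{lem}\label{lem:convex}
Let $\Omega\subset\R^n\times Y$ be open and $K$-stable, where $K$ acts trivially on $\R^n$. Suppose the fibers of $\pi:\Omega\to Y$ are nonempty and convex. Then $\pi^*$ and $\pi^!=\pi^*[n]$ are equivalences $\Sh_\Lambda(Y/K)\simeq\Sh_{\pi^*\Lambda}(\Omega/K)$.
\end{lem}

\begin{proof}
Consider the counit $\pi_!\pi^!F\to F$, and the unit $F'\to\pi^!\pi_!F'$ for $F'$ locally constant along the fibers. By base change, both can be checked to be isomorphisms on a single fiber, which is homeomorphic to $\R^n$. The singular supports correspond by the facts just recalled.
\end{proof}

\begin{lem}\label{lem:product}
Let $M$ be diffeomorphic to $\R^n$, and let $F\in\Sh(Y\times M)$ satisfy $\ssupp(F)\subset\Lambda\times T^*M$. Denote by $\pr:Y\times M\to Y$ the projection and by $i:Y\times\{m\}\to Y\times M$ the inclusion of a slice. Then $\pr_*F$ and $i^!F$ have singular support in $\Lambda$.
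\end{lem}

\begin{proof}
By \cite[Corollary 6.4.4]{KS}, every point of $\ssupp(i^!F)$ is a limit of $T^*Y$-components of points of $\ssupp(F)$. So it lies in $\Lambda$.

Next identify $M$ with the open unit ball, and let $j:Y\times M\to Y\times\R^n$ be the inclusion. By \cite[Theorem 6.3.1]{KS}, every point of $\ssupp(j_*F)$ is, in local coordinates, a limit of sums $\xi+\eta$, where $\xi\in\ssupp(F)$ and $\eta$ is zero or conormal to $Y\times\partial M$. Such an $\eta$ has no component along $Y$, so $\ssupp(j_*F)\subset\Lambda\times T^*\R^n$. The support of $j_*F$ is proper over $Y$, and the estimate for proper direct images \cite[Proposition 5.4.4]{KS} gives $\ssupp(\pr_*F)\subset\Lambda$.
\end{proof}

\subsection{Nilpotent cones}
Let $K$ be connected reductive, with a nondegenerate invariant form $\kappa$ on $\frk$. For $K=G_J$ we take the Killing form of $\g$. This makes sense because $\kappa(Y(z),Y'(z))$ is independent of $z$ for $Y,Y'\in\g_J$.

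Identify $T^*X_K$ with $X_K\times\frk$ by left translation and $\mathrm{Re}\,\kappa$. The covector $(x,\nu)$ is conormal to the orbit of $x$ exactly when $\nu$ centralizes $x$. Put
$$\Lambda_K:=\{(x,\nu):\nu\text{ is nilpotent}\},\qquad\N:=\{(x,\nu)\in\Lambda_K:\nu\text{ centralizes }x\}.$$
The singular support of an equivariant sheaf is conormal to the orbits, so $\Sh_\N(X_K/K)=\Sh_{\Lambda_K}(X_K/K)$. We carry $\N$ over to $X_J/'G_J$ by the translation \eqref{eq:untwist}. On $G_E$, the cone $\N$ consists of the nilpotent Higgs fields.

\begin{lem}\label{lem:flow}
A smooth flow on $X_K$ which commutes with conjugation preserves $\N$, and its generating vector field is annihilated by $\N$.
\end{lem}

\begin{proof}
We claim that $\N$ consists of the covectors which are conormal both to an orbit and to $X_B$ for some Borel subgroup $B$. The conormal space to $X_B$ is the nilradical of $\mathrm{Lie}\,B$, which gives one inclusion. Conversely, let $(x,\nu)\in\N$. The group $\exp(\C\nu)$ acts on the nonempty projective variety of Borel subgroups $B$ with $x\in X_B$, so it fixes one of them. For this $B$, the element $\nu$ lies in the nilradical.

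The flow permutes the orbits. It also preserves each $X_B$, since $X_B$ is the set of $x$ for which $\lim_{u\to0}\lambda(u)x\lambda(u)^{-1}$ exists, for a suitable cocharacter $\lambda$. Both assertions follow.
\end{proof}

\section{Open charts}

In this section we prove Theorem~\ref{thm:cover}.

\subsection{Objects attached to loops}
Let $x\in\Lh X_G$. In the multiplicative case, let $\cP_x$ be the $G$-bundle on $E$ obtained from $\C^*\times G$ by identifying $(z,g)$ with $(qz,x(z)g)$. In the additive case, let $\cP_x$ be the local system on $\C^*$ of solutions of $z\,df/dz=xf$, regarded as a point of $G/G$ through its monodromy at $z=1$. In both cases
\begin{equation}\label{eq:isom}
\mathrm{Isom}(\cP_x,\cP_y)=\{\gamma\in\Lh G:\gamma\cdot x=y\}.
\end{equation}
The construction works in families. So it gives maps $U_J/'G_J\to\cX$, compatible with the inclusions $U_{J'}\subset U_J$. In the multiplicative case the bundles do lie in $G_E$, by \eqref{eq:torus}: this is an open condition, and it holds for $x\in T$.

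\begin{defn}
A loop $x$ is \emph{normal of slope} $b\in\overline C$ if $x=\eps(b)x_0$ with $x_0\in X_{G_b}(\{0\})$.
\end{defn}

The condition on $x_0$ says that it lies in $X_{G_b}$, and that in every representation of $G$ the eigenvalues of $x_0(1)$ are purely imaginary (additive case) or of modulus one (multiplicative case).

\begin{lem}\label{lem:normal}
The set $U_J$ is the union of the twisted $G_J$-orbits of the normal loops with slope in $\St_J\cap\overline C$.
\end{lem}

\begin{proof}
If the slope of a normal loop lies in a face $I\ge J$, then the loop lies in $U_I\subset U_J$.

Conversely, let $x\in U_J$ and $a\in J$. After acting by $G_J$, we may assume that the Jordan decomposition of $\eps(-a)x$ is $tu$, with $t\in X_T$ and $b:=a+\rho(t)\in\St_J\cap\overline C$. The unipotent (or nilpotent) part $u$ belongs to the connected centralizer of $t$ in $X_J$. The roots of this centralizer vanish at $a$, and their linear parts vanish on $\rho(t)$. So they vanish at $b$, and $u\in X_{G_b}$. Since $\eps(a-b)$ is central in $X_{G_b}$, the element $x_0=\eps(a-b)tu$ has semisimple part $\eps(a-b)t$, which is killed by $\rho$. Thus $x=\eps(b)x_0$ is normal.
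\end{proof}

\subsection{Rigidity}

\begin{prop}\label{prop:rigid}
Let $x$ and $y$ be normal of slopes $b$ and $c$. If $\gamma\in\Lh G$ satisfies $\gamma\cdot x=y$, then $b=c$ and $\gamma\in G_b$.
\end{prop}

\begin{proof}
Embed $G$ in a group of matrices. Write $x=\eps(b)x_0$ and $y=\eps(c)y_0$, so that $x_0(z)=z^bx_0(1)z^{-b}$ and $y_0(z)=z^cy_0(1)z^{-c}$. Consider the entire function
$$h(w):=z^{-c}\gamma(z)z^b,\qquad z=e^{2\pi iw}.$$
Since $\gamma$ is single-valued,
\begin{equation}\label{eq:period1}
h(w+1)=\exp(-2\pi ic)\,h(w)\exp(2\pi ib).
\end{equation}
The equation $\gamma\cdot x=y$ gives a second relation
\begin{equation}\label{eq:period2}
h(w+\sigma)=B\,h(w)A^{-1},
\end{equation}
where $\sigma\notin\R$ and all eigenvalues of $A$ and $B$ have modulus one. In the multiplicative case, it is precisely \eqref{eq:period2} with $\sigma=\tau$, $A=x_0(1)$ and $B=y_0(1)$. In the additive case it reads $dh/dw=2\pi i\,(y_0(1)h-hx_0(1))$, which integrates to \eqref{eq:period2} with $\sigma=i$, $A=\exp(-2\pi x_0(1))$ and $B=\exp(-2\pi y_0(1))$.

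The integer powers of $A$ and $B$ grow at most polynomially, and those of $\exp(2\pi ib)$ and $\exp(2\pi ic)$ are bounded. So $h$ has polynomial growth on $\C$, and is a polynomial by Liouville's theorem. By \eqref{eq:period1} it is bounded on $\R$, so it is a constant $h\in G$.

Now \eqref{eq:period1} says that $h$ conjugates $\exp(2\pi ib)$ to $\exp(2\pi ic)$. By (L1) we get $b=c$. Then $h\in H_b$, and $\gamma=z^bhz^{-b}\in G_b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}\label{ss:cover}
By Lemma~\ref{lem:normal} and Proposition~\ref{prop:rigid},
\begin{equation}\label{eq:ff}
\text{for $x,y\in U_J$, every isomorphism $\cP_x\simeq\cP_y$ lies in $G_J$.}
\end{equation}

\subsubsection*{The charts are smooth and respect $\N$}
Let $x\in U_J$. The cotangent space to $\cX$ at $\cP_x$ is the Lie algebra $\mathfrak{aut}(\cP_x)\subset\Lh\g$. Up to a nonzero constant, the pullback of $\nu\in\mathfrak{aut}(\cP_x)$ to $U_J$ is the covector
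\begin{equation}\label{eq:residue}
Y\longmapsto\oint\kappa(\nu(z),Y(z))\,\frac{dz}{z},\qquad Y\in\g_J.
\end{equation}
In the multiplicative case, this is Serre duality computed on the cover $\C^*\to E$. Namely, the deformation in the direction $Y$ is the class of $Y$ in
$$H^1(E,\mathrm{ad}\,\cP_x)=\mathrm{coker}\big(Z(z)\mapsto\Ad_{x(z)}^{-1}Z(qz)-Z(z)\big),\qquad Z\in\Lh\g,$$
and $H^1(E,\mathcal O)$ is identified with $\C$ by the constant Laurent coefficient. In the additive case, let $f$ be the solution with $f(1)=1$, and $m$ its monodromy. Variation of constants gives $m^{-1}\delta m=\oint\Ad_f^{-1}Y\,dz/z$. Pairing with $\nu(1)$ gives \eqref{eq:residue}, because $\nu=\Ad_f\nu(1)$.

By \eqref{eq:ff} we have $\mathfrak{aut}(\cP_x)\subset\g_J$. So the integrand $\kappa(\nu,Y)$ is constant, and the pullback of $\nu$ is the covector $(x,\nu)$, up to the constant. In particular pullback is injective on covectors, so $U_J\to\cX$ is smooth. It matches the nilpotent cones, because $\nu$ is nilpotent in $\g_J$ if and only if its values $\nu(z)$ are nilpotent in $\g$.

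\subsubsection*{The charts are open embeddings}
The stack $\cX$ is smooth of dimension zero, so $U_J\times_\cX U_J$ is a complex manifold of pure dimension $2\dim G_J$. The holomorphic map
$$G_J\times U_J\longrightarrow U_J\times_\cX U_J$$
is bijective by \eqref{eq:isom} and \eqref{eq:ff}, hence biholomorphic. Therefore $U_J/'G_J$ maps isomorphically onto the image $\cU_J$ of $U_J$, which is an open substack of $\cX$.

\subsubsection*{The charts cover}
The loops $z^\lambda\dot w$, for $\lambda\in X_*(T)$ and $\dot w\in N_G(T)$, preserve $X_T$. They act on $\rho(t)$ through $X_*(T)\rtimes W_G$. By (L1), every $t\in X_T$ can therefore be moved to a normal loop, so $\bigcup\cU_J$ contains every $\cP_t$.

It remains to see that an open substack containing every $\cP_t$ is all of $\cX$. For $G/G$ this is \eqref{eq:torus}. For $G_E$ we use a standard fact: a semistable $G$-bundle on $E$ has a Borel reduction whose associated $T$-bundle has degree zero (see \cite{BZN}, or the main theorem of \cite{Fra}). Conjugating the reduction by a regular dominant cocharacter degenerates the bundle to the one induced from this $T$-bundle. The latter is some $\cP_t$, since $\mathrm{Pic}^0(E)=\C^*/q^\Z$.

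\subsubsection*{Intersections}
We now know that each point of $\cX$ is represented by a normal loop. Its slope is well defined by Proposition~\ref{prop:rigid}. By Lemma~\ref{lem:normal}, the point lies in $\cU_J$ exactly when its slope lies in a face $I\ge J$. Hence $\cU_J\cap\cU_{J'}=\cU_{J\vee J'}$, where $J\vee J'$ is the smallest face whose closure contains $J$ and $J'$. Lemma~\ref{lem:descent} completes the proof. \qed

\medskip
Since singular support is local, we obtain
\begin{equation}\label{eq:MV}
\Sh_\N(\cX)\simeq\lim_{J\in\sF_C}\Sh_\N(U_J/'G_J),
\end{equation}
where the arrows are restrictions to open substacks.

\section{Character sheaves}

In the first two subsections, $K\supset T$ is any connected reductive group with maximal torus $T$.

\subsection{Propagation}

\begin{prop}\label{prop:propagate}
Let $V\subset\frt_\R$ be a $W_K$-stable open convex set containing $0$, and put $U=X_K(V)$. Then restriction is an equivalence $\Sh_\N(X_K/K)\simeq\Sh_\N(U/K)$.
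\end{prop}

\begin{proof}
We first construct a smooth flow $\phi_s$, $s\in\R$, on $X_K$, commuting with conjugation, such that
\begin{equation}\label{eq:interval}
\{s\in\R:\phi_s(x)\in U\}\text{ is a nonempty interval for every }x\in X_K.
\end{equation}
In the additive case take $\phi_s(x)=e^{-s}x$. Steps 1 and 2 treat the multiplicative case.

\smallskip
\emph{Step 1: a vector field.} Choose a $W_K$-stable open ball $\Delta\subset\frt_\R$ about $0$, with $\overline\Delta\subset V$. We seek a smooth $K$-equivariant map $\xi:K\to\frk$ such that
\begin{equation}\label{eq:inward}
d\rho(\xi(t))+\rho(t)\in\Delta\qquad\text{for }t\in T.
\end{equation}
Note that equivariance forces $\xi(T)\subset\frt$.

Fix $t_0\in T$. The vector $v=-2\pi i\tau\rho(t_0)$ satisfies $d\rho(v)=-\rho(t_0)$, and it is fixed by the stabilizer of $t_0$ in $W_K$. So we can choose a regular function on $T$ whose gradient at $wt_0$ is $wv$, for each $w\in W_K$. Average it over $W_K$, and extend it to a function $f\in\C[K]^K$ by Chevalley's theorem. The gradient $\nabla f:K\to\frk$, taken with respect to $\kappa$, is equivariant, and $\nabla f(t_0)=v$. So $\nabla f$ satisfies \eqref{eq:inward} on a $W_K$-stable neighborhood of $t_0$.

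The images of these neighborhoods cover $T/W_K$. Embed this affine variety in a vector space, and take a subordinate smooth partition of unity $\{\psi_i\}$, with corresponding functions $f_i$. Then $\xi=\sum_i(\psi_i\circ\chi)\nabla f_i$ satisfies \eqref{eq:inward} on all of $T$, because $\Delta$ is convex.

\smallskip
\emph{Step 2: its flow.} The vector field $x\mapsto x\,\xi(x)$ is invariant under conjugation and tangent to $T$. Let $\phi_s$ be its local flow. For $t\in T$, the path $y(s)=\rho(\phi_s(t))$ satisfies $\dot y+y\in\Delta$, so it stays bounded in finite time. As $\rho$ is proper, the flow is complete on $T$. For each $s$, the domain of $\phi_s$ is open, $K$-stable and contains $T$. By \eqref{eq:torus}, the flow is complete on $K$.

Integrating $\dot y+y\in\Delta$ gives
$$y(s)\in e^{-s}y(0)+(1-e^{-s})\,\overline\Delta\qquad\text{for }s\ge0.$$
So $y(s)\in V$ for large $s$. By convexity, once $y$ enters $V$ it stays there. This proves \eqref{eq:interval} for points of $T$. For general $x$, choose $t\in T$ in the closure of its orbit. Then $\phi_s(t)$ lies in the closure of the orbit of $\phi_s(x)$, so $\chi(\phi_s(x))=\chi(\phi_s(t))$, and \eqref{eq:interval} follows.

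\smallskip
\emph{Step 3: sheaves.} Put $\Omega=\{(s,x)\in\R\times X_K:\phi_s(x)\in U\}$, and consider
$$X_K\xleftarrow{\ \pi\ }\Omega\xrightarrow{\ \phi\ }U,\qquad\pi(s,x)=x,\quad\phi(s,x)=\phi_s(x).$$
The fibers of $\pi$ are nonempty intervals, and $(s,\phi)$ identifies $\Omega$ with $\R\times U$. Lemma~\ref{lem:flow} says that $\phi^*\N=\pi^*\N$. So Lemma~\ref{lem:convex} gives equivalences
$$\Sh_\N(X_K/K)\xrightarrow{\ \pi^*\ }\Sh_{\pi^*\N}(\Omega/K)\xleftarrow{\ \phi^*\ }\Sh_\N(U/K).$$
The inverse of $\phi^*$ is pullback along the section $u\mapsto(0,u)$. Its composition with $\pi^*$ is restriction to $U$.
\end{proof}

\subsection{Parabolic restriction}
Let $P=LN\subset K$ be a parabolic subgroup, and $N^-$ the opposite unipotent radical. Put $\Res=r_*p^!$, where $X_K/K\xleftarrow{p}X_P/P\xrightarrow{r}X_L/L$.

\begin{prop}\label{prop:res}
The functor $\Res$ takes $\Sh_\N(X_K/K)$ into $\Sh_\N(X_L/L)$.
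\end{prop}

\begin{proof}
Let $F$ be the sheaf on $X_K$ underlying an object of $\Sh_\N(X_K/K)$. Since $N$ is contractible, base change shows that the sheaf on $X_L$ underlying its parabolic restriction is, up to a shift, the transform of $F$ along the manifolds $X_K\leftarrow X_P\to X_L$.

Let $Y$ be the manifold of cosets $xX_N$ in $X_K$, and $\varpi:X_K\to Y$ the projection. Denote by $i:X_L\to Y$ the inclusion. Since $\varpi^{-1}(X_L)=X_P$, the transform is $i^!H$, where $H=\varpi_*F$. We must show that $\ssupp(i^!H)\subset\Lambda_L$.

Let $m:X_K\times X_N\to X_K$ be multiplication. By smooth base change, $\varpi^*H=\pr_*m^*F$. The cone $\Lambda_K$ is invariant under right translations, so $\ssupp(m^*F)\subset\Lambda_K\times T^*X_N$. By Lemma~\ref{lem:product}, $\ssupp(\varpi^*H)\subset\Lambda_K$. Thus every covector in $\ssupp(H)$ is given by a nilpotent element $\nu\in\frn^\perp=\frp$.

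On the open cell $X_{N^-}\times X_L\subset Y$, the component of such a covector along $X_L$ is the image of $\nu$ in $\frl$, which is again nilpotent. So on this cell $\ssupp(H)\subset T^*X_{N^-}\times\Lambda_L$. Applying Lemma~\ref{lem:product} once more gives $\ssupp(i^!H)\subset\Lambda_L$.
\end{proof}

\subsection{Untwisting and the main theorem}
It remains to compare \eqref{eq:MV} with the diagram of parabolic restrictions. We do so by letting the twisting parameter $s$ vary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Besides the system $D$ of \eqref{eq:D}, consider two more systems on $\sF_C$:
$$\widehat D(J,J'):=\big(\C\times X_{P^J_{J'}}\big)\big/P^J_{J'},\qquad D_U(J,J'):=U_{J'}/'G_{J'}.$$
In the first, the action is $\gamma\cdot(s,x)=(s,\gamma\cdot_sx)$. For $a\in\overline J$, put $\pi_a(s,x)=\eps(-sa)x$. By \eqref{eq:untwist}, the action is well defined, and $(s,\pi_a)$ identifies $\widehat D$ with $\C\times D$ over the faces $\ge J$. In particular $\widehat D$ is a system. In $D_U$, all maps are induced by inclusions, so $\Sh(D_U)$ is the diagram of restrictions to open substacks.

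Taking $s=0$ and $s=1$ gives maps of systems
$$D\xrightarrow{\ i_0\ }\widehat D\xleftarrow{\ i_1\ }D_U.$$
Both satisfy \eqref{eq:cart}. For $i_0$ this is clear, and for $i_1$ it is Lemma~\ref{lem:levi}. By Lemma~\ref{lem:natural}, we have natural transformations
\begin{equation}\label{eq:roof}
\Sh(D)\xleftarrow{\ i_0^!\ }\Sh(\widehat D)\xrightarrow{\ i_1^!\ }\Sh(D_U).
\end{equation}

For $a\in\overline J$, put $\sC_J:=\Sh_{\pi_a^*\N}(\widehat D(J))$. By Lemma~\ref{lem:convex}, we have an equivalence
$$\pi_a^!:\Sh_\N(X_J/G_J)\xrightarrow{\ \sim\ }\sC_J.$$
The subcategory $\sC_J$ does not depend on $a$. Indeed, $\pi_a^*\N$ consists of the covectors with component $\nu$ along $X_J$ and component $-\kappa(\nu,d\eps(a))\,ds$ along $\C$, where $\nu$ is nilpotent and centralizes $\pi_a(s,x)$. Changing $a$ by a central element of $\g_J$ does not change this centralizer. Nor does it change $\kappa(\nu,d\eps(a))$, since nilpotent elements are orthogonal to the center.

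For $J\le J'$, we may therefore use one point $a\in J$ to describe both $\sC_J$ and $\sC_{J'}$. By base change, the arrow $J\to J'$ of $\Sh(\widehat D)$ takes $\pi_a^!F$ to $\pi_a^!\Res F$. By Proposition~\ref{prop:res}, it takes $\sC_J$ into $\sC_{J'}$. So the $\sC_J$ form a subdiagram of $\Sh(\widehat D)$.

Finally, take $a\in J$. The composite $i_0^!\pi_a^!$ is the identity. The composite $i_1^!\pi_a^!$ is restriction along the open embedding
$$U_J/'G_J\simeq X_{G_J}(\St_J-a)/G_J\subset X_J/G_J.$$
The set $\St_J-a$ is open, convex and contains $0$, so this restriction is an equivalence on nilpotent sheaves by Proposition~\ref{prop:propagate}. Hence \eqref{eq:roof} restricts to equivalences of diagrams
$$\Sh_\N(X_J/G_J)\xleftarrow{\ \sim\ }\sC_J\xrightarrow{\ \sim\ }\Sh_\N(U_J/'G_J).$$
Passing to limits and using \eqref{eq:MV}, we obtain $\Sh_\N(\cX)\simeq\lim_{J\in\sF_C}\Sh_\N(X_J/G_J)$. This is (1) in the additive case, and (2) in the multiplicative case.
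\end{proof}

\begin{rmk}
The proof describes the equivalence explicitly. Given $F\in\Sh_\N(\cX)$, restrict it to $\cU_J$ and translate by $\eps(-a)$, for $a\in J$. The $J$-component of $F$ is the unique nilpotent extension of the result to $X_J/G_J$. By Step 3 of Proposition~\ref{prop:propagate}, this extension has the same stalks as $F|_{\cU_J}$. So the equivalences restrict to the subcategories of sheaves with perfect stalks.
\end{rmk}

\end{document}
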